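# OPTIMAL SAMPLING BOUNDS FOR GLOBAL EXPONENTIAL OBSERVERS OF NONLINEAR SYSTEMS WITH DELAYED MEASUREMENTS

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that a nonlinear system has a robust global exponential observer with rate $\sigma$, whose estimate of the output derivative has noise gain $C$. Ahmed-Ali, Karafyllis and Lamnabhi-Lagarrigue adapted such an observer to sampled and delayed measurements, provided that a state predictor exists and the sampling intervals are at most $B$, where $CBe^{\sigma B}<1$. We remove the predictor hypothesis, allow every delay, and replace the sampling condition by
$$B<\frac{C+\sigma}{C\sigma}\ln\frac{C+\sigma}{C-\sigma},$$
with no condition if $\sigma\ge C$. The new condition is necessary and sufficient for this class of systems: when it fails, some member of the class has no exponential observer of any kind. We also find the optimal convergence rate for every sampling schedule, and we solve the corresponding problem for $L^2$ gains.

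## 1. Introduction

An observer designed for a continuously measured output must often be run on samples that arrive late and at irregular times. One then needs to know how long the sampling intervals may be. Three lines of work bear on this question.

1) The inter-sample predictor of Karafyllis and Kravaris [9] supplies the observer with a simulated output, which is reset at each sample. Ahmed-Ali, Karafyllis and Lamnabhi-Lagarrigue [1] extended this design to delayed measurements. Their main result (Theorem 2.3 of [1]) assumes a robust observer with certain completeness properties (H1), an exponential state predictor (H2), and a gain $C$ from the measurement error to the estimated output derivative (H3). The sampling intervals must lie in $[b,B]$, where $b>0$ and
$$CB\exp(\sigma B)<1. \tag{1.1}$$
Karafyllis, Ahmed-Ali and Giri [8] later added a tuning parameter $q$. For delay-free globally Lipschitz systems their condition has the form $C\int_0^Be^{qs}ds<1$.

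2) The emulation approach for networked systems was applied to observers in [15]. Its best known bound comes from a Riccati multiplier [4, 14] and reads $B<\int_0^\infty (p^2+2qp+C^2)^{-1}dp$, where $C$ is now an $L^2$ gain. For $q=0$ this is $CB<\pi/2$.

3) Other methods process a window of past data. They include Newton observers [13], interpolation [5], back and forth nudging [2] and moving horizon estimation [16]. For linear time-varying systems, the number of samples needed for minimax accuracy was recently determined in [3]. These works do not address the largest sampling interval compatible with a given gain.

Long delays have been treated for particular classes of systems, by chains of predictors [1, 6, 7] and by predictor mappings that integrate the model over the delay [10, 11].

The bounds in 1) and 2) are sufficient conditions, and they rest on reconstructing the output between two samples from the earlier sample alone. We use both samples: each new sample revises the recent past, after which the observer is integrated up to the present. Integrating over the delay is the idea of [10], and repeated passes over a window recall [2], although we never run the observer itself backwards. Our contribution is a revision rule that attains the exact limit, together with the matching lower bounds.

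We consider forward complete systems
$$\dot x=f(x,u),\quad y=h(x),\qquad x\in\Re^n,\ u\in U,\ y\in\Re^k, \tag{1.2}$$
where $f,h$ are smooth and $U\subseteq\Re^m$ is closed and non-empty. Samples are taken at known times $\tau_i$, which form a partition of $\Re_+$:
$$y_i=h(x(\tau_i))+v_i. \tag{1.3}$$
The value $y_0$ is an arbitrary initial guess, and (1.3) defines $v_0$. At time $t$ an estimator has the input on $[0,t]$ and the values $y_0,\dots,y_{i(t)}$, where
$$\tau_{i(t)}\le t,\qquad \tau_{i(t)+1}>t-r. \tag{1.4}$$
This covers all variable delays bounded by $r$. It includes the constant delay of [1], once samples taken before time $0$ are discarded.

Section 2 contains the observer and its error estimate (Theorem 2.2), the matching lower bound (Theorem 2.3) and the exact sampling condition (Corollary 2.4). It also shows that the one remaining gain hypothesis cannot be dropped (Proposition 2.7). Section 3 treats $L^2$ gains and globally Lipschitz systems. Section 4 treats systems with a compact attracting set. The Appendix contains the proofs of a technical lemma and of the impossibility results.

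**Notation.**

* $\Re_+=[0,+\infty)$ and $s_+=\max(s,0)$. We write $|\cdot|$ for the Euclidean and induced norms, $'$ for transposition, and $\|u\|$ for the essential supremum of $|u|$. A maximum over the empty set is $0$.
* $L_fh(x,u)=Dh(x)f(x,u)$, and $x_0=x(0)$.
* A partition is an increasing unbounded sequence $\{\tau_i\}$ with $\tau_0=0$. Its gaps are $\Delta_i=\tau_{i+1}-\tau_i$.
* For $\theta>0$, the time during $[0,t]$ for which the latest sample taken is older than $\theta$ is
$$\Lambda_\theta(t)=\sum_{\tau_i\le t}\big(\min(t,\tau_{i+1})-\tau_i-\theta\big)_+ . \tag{1.5}$$
By (1.4),
$$t-\tau_{i(t)}\le\Lambda_\theta(t)-\Lambda_\theta(\tau_{i(t)})+\theta+r. \tag{1.6}$$
If all gaps are at most $B$, then for $\tau_j\le t$
$$\Lambda_\theta(t)-\Lambda_\theta(\tau_j)\le(1-\theta/B)_+(t-\tau_j), \tag{1.7}$$
with equality at the sampling times when $\tau_i=iB$.

## 2. An optimal observer with sampled and delayed measurements

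We begin with the property that we wish to achieve. An estimator is any rule that assigns a vector $\tilde x(t)$ to the data available at time $t$.

**Definition 2.1:** *A rate $\lambda>0$ is achievable for $(B,r)$ if there exist an estimator, a non-decreasing function $Q$ and a constant $\Gamma$ such that*
$$|\tilde x(t)-x(t)|\le e^{-\lambda t}Q(|x_0|+|y_0|+\|u\|)+\Gamma\max_{1\le j\le i(t)}e^{-\lambda(t-\tau_j)}|v_j|,\qquad t\ge0, \tag{2.1}$$
*for all partitions with gaps at most $B$, all indices $i(t)$ satisfying (1.4), all $u\in L^\infty(\Re_+;U)$ and all $x_0,y_0,v_1,v_2,\dots$*

We use two hypotheses.

**Hypothesis (A1):** *There exist locally Lipschitz mappings $F:\Re^l\times\Re^k\times U\to\Re^l$ and $\Psi:\Re^l\to\Re^n$, constants $\sigma,\gamma>0$ and a non-decreasing function $M$ with the following property. For all $x_0,\zeta_0$, $u\in L^\infty(\Re_+;U)$ and $v\in L^\infty_{loc}(\Re_+;\Re^k)$, the solution of*
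$$\dot z=F(z,h(x)+v,u),\qquad z(0)=\zeta_0, \tag{2.2}$$
*exists for all $t\ge0$ and satisfies, with $\rho=|x_0|+|\zeta_0|+\|u\|$,*
$$|\Psi(z(t))-x(t)|\le e^{-\sigma t}M(\rho)+\gamma\sup_{0\le s\le t}e^{-\sigma(t-s)}|v(s)|. \tag{2.3}$$

**Hypothesis (A2):** *There exist constants $C>0$ and $q>-C-\sigma$, a locally Lipschitz mapping $\hat g$ and non-decreasing functions $N,T$ with the following property. With $g(x,u)=L_fh(x,u)-qh(x)$, the same solutions satisfy, for almost all $t\ge T(\rho)$,*
$$|\hat g(z,h(x)+v,u)-g(x,u)|(t)\le e^{-\sigma t}N(\rho)+C\sup_{0\le s\le t}e^{-\sigma(t-s)}|v(s)|. \tag{2.4}$$

Hypothesis (A1) is the first part of (H1) in [1]. Hypothesis (H3) of [1] is the case $q=0$, $\hat g=L_fh(\Psi(z),u)$ of (A2). The parameter $q$ plays the role of the tuning parameter in [8]. We assume neither (H2) nor the completeness conditions in (H1).

Define
$$a=\sigma+q,\qquad \alpha=C+a>0,\qquad 
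\theta_\infty=\begin{cases}\dfrac1a\ln\dfrac{C+a}{C-a},& a<C,\\[2mm] +\infty,& a\ge C,\end{cases} \tag{2.5}$$
with $\theta_\infty=2/C$ for $a=0$. Then $\theta_\infty=\theta_f+\theta_b$, where $\theta_f$ and $\theta_b$ are the suprema of the $t>0$ for which $C\int_0^te^{as}ds<1$ and $C\int_0^te^{-as}ds<1$, respectively. Given $\theta\in(0,\theta_\infty)$, we can therefore choose $c,d>0$ and an integer $J$ such that
$$c+d=\theta,\qquad \kappa:=\max\Big\{C\int_0^ce^{as}ds,\ C\int_0^de^{-as}ds\Big\}<1,\qquad \kappa^Je^{\alpha d}\le\tfrac12. \tag{2.6}$$

The observer uses a saturated version of $\hat g$. For a forward complete system with inputs in a compact set, the states reachable in bounded time from a compact set form a bounded set [12, Proposition 5.1]. Hence there is a continuous non-decreasing function $\ell$ such that $|g(x(t),u(t))|\le\ell(s)$ whenever $t$, $|x_0|$, $\|u\|$ and $|u(t)|$ are at most $s$. Let $\bar g(t,z,w,u)$ be the projection of $\hat g(z,w,u)$ onto the ball of radius $\ell(t)$ centred at $0$. If $T\equiv0$, one may simply take $\bar g=\hat g$.

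The observer stores a vector $\zeta_i$, starting from an arbitrary $\zeta_0$, and alternates between two steps.

*Prediction.* Let $(z_i,w_i)$ be the solution, for $t\ge\tau_i$, of
$$\dot z=F(z,w,u),\qquad \dot w=qw+\bar g(t,z,w,u) \tag{2.7}$$
with $z_i(\tau_i)=\zeta_i$ and $w_i(\tau_i)=y_i$. The estimate is $\tilde x(t)=\Psi(z_{i(t)}(t))$.

*Revision.* When $y_{i+1}$ arrives, put $s_i=\max(\tau_i,\tau_{i+1}-d)$ and $(z^0,w^0)=(z_i,w_i)$. For $j=1,\dots,J$, solve on $[s_i,\tau_{i+1}]$
$$\begin{aligned}
\dot w^j&=qw^j+\bar g(t,z^{j-1},w^{j-1},u),& w^j(\tau_{i+1})&=y_{i+1},\\
\dot z^j&=F(z^j,w^j,u),& z^j(s_i)&=z_i(s_i).
\end{aligned} \tag{2.8}$$
Then set $\zeta_{i+1}=z^J(\tau_{i+1})$.

Our main result is stated in terms of the weight
$$\Omega(t,s)=\exp\big(-\sigma(t-s)+\alpha(\Lambda_\theta(t)-\Lambda_\theta(s))\big). \tag{2.9}$$

**Theorem 2.2:** *Suppose that (A1) and (A2) hold. Let $\theta\in(0,\theta_\infty)$ and let $c,d,J$ satisfy (2.6). Then there exist a non-decreasing function $Q$ and a constant $\Gamma$ with the following property. For every partition, every $r\ge0$, every $u\in L^\infty(\Re_+;U)$ and all initial values and measurement errors, the observer (2.7), (2.8) is well defined and satisfies, for all $t\ge0$,*
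$$|\tilde x(t)-x(t)|\le e^{\alpha(r+\theta)}\Big(\Omega(t,0)\,Q(\rho+|y_0|)+\Gamma\max_{1\le j\le i(t)}\Omega(t,\tau_j)|v_j|\Big). \tag{2.10}$$

None of the constants $\sigma$, $\alpha$, $\theta_\infty$ can be improved by any estimator. This follows from the next theorem, which is proved in the Appendix.

**Theorem 2.3:** *Let $\sigma,C>0$ and $q>-C-\sigma$. The system*
$$\dot x_1=qx_1+Cu_1x_2,\qquad \dot x_2=-\sigma x_2+u_2(x_1-x_2),\qquad y=x_1, \tag{2.11}$$
*with $U=[-1,1]\times\Re_+$, satisfies (A1) and (A2) with these constants. If $q=0$, it also satisfies (H1)–(H3) of [1] for every delay.*

*For $u=0$ it has the solution $(0,e^{-\sigma t})$. Moreover, for every $\beta\in(0,\alpha)$, every finite $\theta>\theta_\infty$ and every partition, it has a solution with bounded input such that $x_1(\tau_i)=0$ for all $i$ and*
$$|x(t)|\ge\exp\big(-\sigma t+\beta\Lambda_\theta(t)\big),\qquad t\ge0. \tag{2.12}$$

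**Corollary 2.4:** *Let $B>0$, $r\ge0$ and*
$$\lambda^*(B)=\sigma-\alpha(1-\theta_\infty/B)_+ . \tag{2.13}$$

*(a) Under (A1) and (A2), every $\lambda\in(0,\lambda^*(B))$ is achievable for $(B,r)$. If $B<\theta_\infty$, then $\lambda=\sigma$ is achievable.*

*(b) For system (2.11), no positive $\lambda>\lambda^*(B)$ is achievable.*

*Consequently, all systems satisfying (A1) and (A2) with constants $\sigma,C,q$ have an achievable rate if and only if $(C+q)B<\alpha\theta_\infty$. For $q=0$ this holds for every $B$ when $\sigma\ge C$, and otherwise it reads*
$$B<B^*:=\frac{C+\sigma}{C\sigma}\ln\frac{C+\sigma}{C-\sigma}. \tag{2.14}$$

**Remark 2.5:**

- For $q=0$ and $\sigma<C$ we have $B^*>\theta_\infty>2/C$, whereas (1.1) forces $B<1/C$. For example, if $\sigma=C/2$, then (1.1) gives approximately $CB<0.70$. Corollary 2.4 gives the same rate $\sigma$ for $CB<2\ln3\approx2.20$, and a positive rate for $CB<3\ln 3\approx3.30$.
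- The design depends on neither $B$ nor $r$. The gaps need no lower bound, and $Q$ does not depend on the measurement errors.
- Unbounded gaps are allowed. For $\theta<\bar\theta$ we have $0\le\Lambda_\theta(t)-\Lambda_{\bar\theta}(t)\le(\bar\theta-\theta)t/\theta$, since at most $t/\theta$ terms of (1.5) are non-zero. So if $\theta_\infty<\infty$, Theorems 2.2 and 2.3 identify, for each partition, the infimum of the error exponents that can be guaranteed over the class. It equals $-\sigma+\alpha\limsup_{t\to\infty}\Lambda_{\theta_\infty}(t)/t$.
- The revision is explicit and uses a fixed number of passes. It requires stored input values and integration faster than real time. Any bounded computation time can be counted as part of $r$.
- A better analysis of the observer without revision cannot reach (2.14). The Appendix shows that for $q=0$ it can diverge when $B>(1+\sigma/C)\theta_f$, a number smaller than $B^*/2$.

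For the proof, fix $x_0,\zeta_0,u$. A *signal* is a measurable, locally bounded, $\Re^k$-valued function $w$ on an interval starting at $0$. Its *response* is the solution $z$ of $\dot z=F(z,w,u)$, $z(0)=\zeta_0$. Hypotheses (A1) and (A2) apply to it with $v=w-h(x)$. We write
$$E(t)=e^{\sigma t}\big(w(t)-h(x(t))\big),\qquad D(t)=e^{\sigma t}\big(\bar g(t,z(t),w(t),u(t))-g(x(t),u(t))\big).$$
If $w$ obeys the second equation of (2.7) on an interval, then $\dot E=aE+D$ there. The following lemma is proved in the Appendix.

**Lemma 2.6:** *There is a number $\nu>0$, depending only on $\rho$ and non-decreasing in $\rho$, such that every signal satisfies*
$$|D(t)|\le\nu+C\sup_{0\le s\le t}|E(s)|\quad\text{for almost all }t. \tag{2.15}$$
*Put $\mu(t)=\nu/\alpha+\sup_{0\le s\le t}|E(s)|$. If the signal and its response obey (2.7) on $[t_0,t_1]$, then*
$$\mu(t_1)\le\mu(t_0)e^{\alpha(t_1-t_0)}. \tag{2.16}$$

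**Proof of Theorem 2.2:** We regard all the functions $w_i$ and $w^j$ as signals starting at time $0$. Recursively, extend $w^j$ to $[0,s_i)$ by $w_i$, and extend $w_{i+1}$ to $[0,\tau_{i+1})$ by $w^J$. Then $z_i$ and $z^j$ are restrictions of the corresponding responses.

The prediction exists for all $t\ge\tau_i$. Indeed, on a bounded maximal interval $w_i$ would be bounded by (2.16), and then $z_i$ would be bounded by (A1). The equations (2.8) are solvable, since the first is linear and (A1) applies to the second.

Put $V_i=e^{\sigma\tau_i}|v_i|$ and
$$K_0=\frac{2}{1-\kappa}\max\Big\{e^{|a|\theta},\ \frac1C+\frac1\alpha\Big\},$$
$$R_0=K_0(\nu+V_0),\qquad R_{i+1}=\max\big\{R_ie^{\alpha(\Delta_i-\theta)_+},\ K_0(\nu+V_{i+1})\big\}. \tag{2.17}$$
Then for all $i$
$$e^{|a|\theta}V_i+\Big(\frac1C+\frac1\alpha\Big)\nu\le\frac{1-\kappa}{2}R_i. \tag{2.18}$$
Let $E_i,\mu_i$ be the functions $E,\mu$ of the signal $w_i$. We prove by induction that
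$$\mu_i(\tau_i)\le R_i. \tag{2.19}$$
For $i=0$ this follows from (2.18). Assume it for some $i$.

*Step 1: there is no growth on $[\tau_i,\tau_i+c]$.* By (2.18), $|E_i(\tau_i)|+\nu/\alpha<R_i$. Suppose that $|E_i(t)|+\nu/\alpha=R_i$ for a first time $t\in(\tau_i,\tau_i+c]$. By (2.19) and (2.15), $|D|\le\nu+CR_i$ almost everywhere on $[\tau_i,t]$. Variation of constants, (2.6) and (2.18) give
$$R_i=|E_i(t)|+\frac\nu\alpha\le e^{|a|c}V_i+\frac\kappa C(\nu+CR_i)+\frac\nu\alpha\le\frac{1+\kappa}2R_i,$$
which is impossible. Hence $\mu_i(\tau_i+c)\le R_i$.

*Step 2: growth before the revision.* We have $(s_i-\tau_i-c)_+=(\Delta_i-\theta)_+$ and $\tau_{i+1}-s_i\le d$. Step 1 and (2.16) therefore give
$$\mu_i(s_i)\le R_{i+1},\qquad \mu_i(\tau_{i+1})\le R_{i+1}e^{\alpha d}. \tag{2.20}$$

*Step 3: the revision removes the factor $e^{\alpha d}$.* Let $E^j,D^j$ correspond to the signal $w^j$, and let $m_j$ be the value of its function $\mu$ at $\tau_{i+1}$. For $j\ge1$, (2.8) gives $\dot E^j=aE^j+D^{j-1}$ and $|E^j(\tau_{i+1})|=V_{i+1}$. Thus, for $t\in[s_i,\tau_{i+1}]$,
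$$E^j(t)=e^{-a(\tau_{i+1}-t)}E^j(\tau_{i+1})-\int_t^{\tau_{i+1}}e^{-a(s-t)}D^{j-1}(s)\,ds .$$
By (2.15), $|D^{j-1}|\le\nu+Cm_{j-1}$. Using (2.6) and (2.18), we get
$$|E^j(t)|+\frac\nu\alpha\le\kappa m_{j-1}+\frac{1-\kappa}2R_{i+1}.$$
On $[0,s_i)$ we have $E^j=E_i$. Together with (2.20), this yields
$$m_0\le R_{i+1}e^{\alpha d},\qquad m_j\le\max\Big\{R_{i+1},\ \kappa m_{j-1}+\frac{1-\kappa}2R_{i+1}\Big\}.$$
By induction on $j$, we obtain $m_j\le R_{i+1}\max\{1,\frac12+\kappa^je^{\alpha d}\}$. So $m_J\le R_{i+1}$ by (2.6). Since $\mu_{i+1}(\tau_{i+1})=m_J$, this proves (2.19) for $i+1$.

*Step 4: the estimate.* Solving the recursion (2.17) gives
$$R_i=K_0\max_{0\le j\le i}e^{\alpha(\Lambda_\theta(\tau_i)-\Lambda_\theta(\tau_j))}(\nu+V_j).$$
Take $i=i(t)$. By (2.3), (2.16), (2.19) and (1.6),
$$\begin{aligned}e^{\sigma t}|\tilde x(t)-x(t)|&\le M(\rho)+\gamma R_ie^{\alpha(t-\tau_i)}\\
&\le M(\rho)+\gamma K_0e^{\alpha(r+\theta)}\max_{0\le j\le i}e^{\alpha(\Lambda_\theta(t)-\Lambda_\theta(\tau_j))}(\nu+V_j).\end{aligned}$$
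This gives (2.10) with $\Gamma=\gamma K_0$ and $Q(s)=M(s)+\gamma K_0\big(\nu(s)+s+\max_{|x|\le s}|h(x)|\big)$. $\lhd$

**Proof of Corollary 2.4:** For (a), choose $\theta<\theta_\infty$ with $\sigma-\alpha(1-\theta/B)_+\ge\lambda$. By (1.7), $\Omega(t,\tau_j)\le e^{-\lambda(t-\tau_j)}$. Thus (2.10) with $\zeta_0=0$ implies (2.1).

For (b), take $\tau_i=iB$, $y_0=0$ and no measurement error. Let $x$ be one of the solutions in Theorem 2.3. Then $x$ and $-x$ are solutions with the same input and the same samples, so they lead to the same estimate. Applying (2.1) to both shows that $e^{\lambda t}|x(t)|$ is bounded. The solution $(0,e^{-\sigma t})$ then gives $\lambda\le\sigma$. If $\theta_\infty<\infty$, then (2.12) at $t=iB$ gives $\lambda\le\sigma-\beta(1-\theta/B)_+$. Now let $\beta\uparrow\alpha$ and $\theta\downarrow\theta_\infty$.

Finally, $\lambda^*(B)>0$ is equivalent to $(C+q)B<\alpha\theta_\infty$. $\lhd$

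It is natural to ask whether (A2) can also be removed, at least for fast sampling. The answer is no, even when the whole state is measured. The proof is in the Appendix.

**Proposition 2.7:** *Write $x^\perp=(-x_2,x_1)$. The planar system $\dot x=|x|^2x^\perp$, $y=x$ satisfies (A1). It has no achievable rate for any $B>0$ and $r\ge0$.*

## 3. Quadratic Gains and Globally Lipschitz Systems

Lyapunov designs usually provide an $L^2$ gain rather than (2.4). This section finds the exact limit for such designs.

**Hypothesis (A3):** *There exist locally Lipschitz mappings $F,\hat g,\Psi$, a function $W\in C^1(\Re^l\times\Re^n;\Re_+)$ and constants $\sigma,C,\gamma>0$, $q>-C-\sigma$ with the following properties. The system $\dot z=F(z,y,u)$ is forward complete for locally bounded inputs $(y,u)$. For all $z,x,v$ and $u\in U$, with $y=h(x)+v$ and $g=L_fh-qh$,*
$$|\Psi(z,y)-x|^2\le\gamma^2\big(W(z,x)+C|v|^2\big), \tag{3.1}$$
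$$\nabla_zW\,F(z,y,u)+\nabla_xW\,f(x,u)\le-2\sigma W+C^2|v|^2-|\hat g(z,y,u)-g(x,u)|^2. \tag{3.2}$$

We keep $a$ and $\alpha$ from (2.5) and put
$$\theta_2=\frac{\pi}{\sqrt{C^2-a^2}}\ \text{ if }a<C,\qquad \theta_2=+\infty\ \text{ if }a\ge C. \tag{3.3}$$
For $a<C$, this is the integral of $(p^2+2ap+C^2)^{-1}$ over the whole line. The bound of [4, 14] is the integral over the positive half-line.

The prediction is (2.7) with $\bar g=\hat g$, and the estimate is $\tilde x(t)=\Psi(z_{i(t)}(t),w_{i(t)}(t))$. The revision now moves the reset back to the time $s_i=\max(\tau_i,\tau_{i+1}-d)$. We take any solution $(z,w)$ of (2.7) on $[s_i,\tau_{i+1}]$ with
$$z(s_i)=z_i(s_i),\qquad w(\tau_{i+1})=y_{i+1}, \tag{3.4}$$
and set $\zeta_{i+1}=z(\tau_{i+1})$. This is an equation for the reset value $w(s_i)\in\Re^k$, so it is scalar for a single output.

**Theorem 3.1:** *Suppose that (A3) holds, and let $\theta\in(0,\theta_2)$ and $\sigma'\in(0,\sigma)$. Then there exist $d>0$, a non-decreasing function $Q$ and a constant $\Gamma$ such that, for every partition and every $r\ge0$, problem (3.4) is always solvable and (2.10) holds with the factor $\sigma$ in (2.9) replaced by $\sigma'$.*

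**Theorem 3.2:** *Let $\sigma,C>0$ and $q>-C-\sigma$. The system*
$$\dot x_1=(q+C)x_1+ux_2,\qquad \dot x_2=-Cux_1-(\sigma+u^2/2)x_2,\qquad y=x_1, \tag{3.5}$$
*with $U=[0,\sqrt{2\alpha}]$, satisfies (A3) with these constants. For $u=0$ it has the solution $(0,e^{-\sigma t})$. If $\theta_2<\infty$, there is $c_0>0$ such that, for every partition, some solution satisfies $x_1(\tau_i)=0$ for all $i$ and*
$$|x(t)|\ge c_0\exp\big(-\sigma t+\alpha\Lambda_{\theta_2}(t)\big),\qquad t\ge0.$$

Theorem 3.2 is proved in the Appendix. By the argument of Corollary 2.4, every positive rate below $\sigma-\alpha(1-\theta_2/B)_+$ is achievable under (A3), and no larger rate than this value is achievable for (3.5). The exact sampling condition for the class is therefore $(C+q)B<\alpha\theta_2$.

**Proof of Theorem 3.1:** We use the Riccati multiplier of [4], continued through zero to negative values. Let
$$\dot\phi=-(\phi^2+2a\phi+C^2),\qquad\phi(0)=0.$$
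Since $a>-C$, the function $\phi$ is strictly decreasing on a maximal interval $(-t_f,t_b)$. Here $t_f<\infty$, $t_f+t_b=\theta_2$, and $\phi(s)\to+\infty$ as $s\downarrow-t_f$.

Choose $c\in(0,t_f)$ and $d\in(0,t_b)$ with $\phi(-c)\ge C$ and $c+d\ge\theta$. Increasing $\theta$ decreases $\Omega$ and changes the prefactor in (2.10) only by a constant. We may therefore assume $\theta=c+d$. Fix $K_1$ with $|\phi(s)|\le K_1|s|$ on $[-c,d]$.

Along a solution of (2.7), put $\mathcal W=e^{2\sigma t}W(z,x)$ and define $E,D$ as before. By (3.2), $\dot{\mathcal W}\le C^2|E|^2-|D|^2$. For any Lipschitz function $p(t)$, we have $2pE'D-|D|^2\le p^2|E|^2$, and so
$$\frac{d}{dt}\big(\mathcal W+p|E|^2\big)\le\big(\dot p+p^2+2ap+C^2\big)|E|^2. \tag{3.6}$$
Thus $\mathcal W+p|E|^2$ does not increase when $p$ is a translate of $\phi$. For $p\equiv C$ we obtain
$$\frac{d}{dt}\big(\mathcal W+C|E|^2\big)\le2\alpha\big(\mathcal W+C|E|^2\big). \tag{3.7}$$
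Inequality (3.7) bounds $w$ on bounded intervals. Hence all solutions of (2.7) exist for all later times.

*Solvability.* Let $w(t;\eta)$ be the second component of the solution that starts from $(z_i(s_i),\eta)$ at time $s_i$. Choose $\delta>0$ with $d+\delta<t_b$, and use (3.6) with $p(t)=\phi(t-s_i+\delta)<0$. Since $\mathcal W\ge0$,
$$|\phi(\delta)|\,|E(s_i)|^2\le\mathcal W(s_i)+|\phi(d+\delta)|\,|E(t)|^2,\qquad t\in[s_i,\tau_{i+1}].$$
The number $\mathcal W(s_i)$ does not depend on $\eta$. Hence $|w(t;\eta)|\to\infty$ as $|\eta|\to\infty$, uniformly in $t$. The maps $\eta\mapsto w(t;\eta)$ therefore form a homotopy from the identity that avoids $y_{i+1}$ on a large sphere. By homotopy invariance of the Brouwer degree, $w(\tau_{i+1};\eta)=y_{i+1}$ has a solution.

*One sampling interval.* Put
$$\mathcal W_i=e^{2\sigma\tau_i}W(\zeta_i,x(\tau_i)),\quad V_i=e^{\sigma\tau_i}|v_i|,\quad \delta_i=\min(\Delta_i,\theta),\quad \Lambda_i=\Lambda_\theta(\tau_i).$$
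Consider first the prediction on $[\tau_i,s_i]$. If $\Delta_i\le\theta$, take $p(t)=\phi(t-s_i)$. Otherwise, let $p$ follow $\phi$ from the value $\phi(-c)$ down to $C$, stay at $C$ for the time $\Delta_i-\theta$, and then follow $\phi$ down to $0$. In both cases $p(s_i)=0$, and (3.6), (3.7) give
$$\mathcal W(s_i)\le e^{2\alpha(\Lambda_{i+1}-\Lambda_i)}\big(\mathcal W_i+K_1\delta_iV_i^2\big).$$
The reset does not change $\mathcal W(s_i)$. For the revised solution, take $p(t)=\phi(t-s_i)$ on $[s_i,\tau_{i+1}]$. This gives
$$\mathcal W_{i+1}\le\mathcal W(s_i)+K_1\delta_iV_{i+1}^2 .$$

*Summation.* Let $i=i(t)$, $\varepsilon=\sigma-\sigma'$ and $m=\max_{0\le j\le i}e^{\alpha(\Lambda_i-\Lambda_j)+\sigma'\tau_j}|v_j|$. Then $e^{\alpha(\Lambda_i-\Lambda_j)}V_j\le e^{\varepsilon\tau_j}m$ for $j\le i$. Iterating the last two displayed inequalities, we find
$$\mathcal W_i+CV_i^2\le e^{2\alpha\Lambda_i}\mathcal W_0+m^2\Big(Ce^{2\varepsilon\tau_i}+2K_1\sum_{j<i}\delta_je^{2\varepsilon\tau_{j+1}}\Big).$$
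The term with index $j$ in the sum is at most $e^{2\varepsilon\theta}\int_{\tau_{j+1}-\delta_j}^{\tau_{j+1}}e^{2\varepsilon s}ds$. The bracket is therefore at most $K_2^2e^{2\varepsilon t}$, where $K_2^2=C+K_1e^{2\varepsilon\theta}/\varepsilon$. By (3.1) and (3.7),
$$e^{\sigma't}|\tilde x(t)-x(t)|\le\gamma e^{\alpha(t-\tau_i)}\big(e^{\alpha\Lambda_i}\sqrt{\mathcal W_0}+K_2m\big).$$
The assertion now follows from (1.6). $\lhd$

We next specialize to the globally Lipschitz setting of [1] and [8].

**Theorem 3.3:** *Let $h(x)=Hx$. Suppose that there exist symmetric positive definite matrices $P,S$, a matrix $K\ne0$ and constants $L>0$, $q\in\Re$ such that, for all $x,e\in\Re^n$ and $u\in U$,*
$$\begin{aligned}e'P\big(f(x+e,u)-f(x,u)+KHe\big)&\le-e'Se,\\ \big|H\big(f(x+e,u)-f(x,u)\big)-qHe\big|^2&\le L^2e'Se.\end{aligned} \tag{3.8}$$
*Put $C_0=L|S^{-1/2}PK|$ and assume $q>-C_0$. Then there is an achievable rate for every $r\ge0$ and every*
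$$B<\frac{\pi}{\sqrt{C_0^2-q^2}},$$
*with no restriction on $B$ if $q\ge C_0$.*

**Proof:** Take $F=f(z,u)+K(Hz-y)$, $\Psi=z$, $\hat g=Hf(z,u)-qHz$ and $e=z-x$. Choose $b>0$ with $P\le bS$. For $\sigma\in(0,1/b)$, let $W=L^2e'Pe/(1-\sigma b)$. By (3.8),
$$\dot W+2\sigma W+|\hat g-g|^2\le-L^2e'Se-\frac{2L^2}{1-\sigma b}\,e'PKv\le\frac{C_0^2}{(1-\sigma b)^2}|v|^2 .$$
This inequality also shows that the observer is forward complete. So (A3) holds with $C=C_0/(1-\sigma b)$. For small $\sigma$ we have $B<\theta_2$, and Theorem 3.1 applies with $\theta=B$. $\lhd$

**Remark 3.4:** The hypotheses of Theorem 3.4 in [1] give (3.8) with $q=0$ and $S$ a multiple of the identity. The condition of that theorem is $C_0B\sqrt{|P||P^{-1}|}<1$, while ours is $C_0B<\pi$.

The hypotheses of Theorem 2.2 in [8] are (3.8) with $S$ a multiple of $P$. Its condition is $B<\theta_f$, evaluated at $(C,a)=(C_0,q)$. Substituting $a=C\tanh s$ shows that $\theta_2\ge\frac\pi2\theta_\infty>\frac\pi2\theta_f$, so our bound is larger for every $q>-C_0$. For the harmonic oscillator, [8] obtains $B<0.376$ after optimizing $q$. With the same matrices, $C_0^2=5+5(1-q)^2$, and Theorem 3.3 with $q=5/4$ gives $B<1.62$.

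**Example 3.5:** Consider $\dot x_1=x_2$, $\dot x_2=\varphi(x_1,u)$, $y=x_1$, where $\varphi$ has Lipschitz constant $1$ in $x_1$. This class contains the forced pendulum. For $\varepsilon\in(0,1)$, put $b=\sqrt{(1+\varepsilon)/(2\varepsilon)}$ and $q=b(1-\varepsilon)/2$, so that $b-q=\varepsilon b^3$. Take
$$F=\varphi(y,u)-bz-b^2y,\quad \Psi=(y,z+by),\quad \hat g=z+(b-q)y,\quad W=\varepsilon be^2,$$
where $e=z+bx_1-x_2$. Then $\dot e=-be-b^2v+\chi$ with $|\chi|\le|v|$, and $\hat g-g=e+(b-q)v$. Hence
$$\dot W+2\sigma W+|\hat g-g|^2=-\varepsilon(1-2\sigma b)e^2+2\varepsilon be\chi+(b-q)^2v^2 .$$
For $\sigma<1/(2b)$, (A3) therefore holds with $C^2=\varepsilon b^2/(1-2\sigma b)+(b-q)^2$. As $\sigma\to0$, we have $C^2-a^2\to1+\varepsilon$.

Thus every $B<\pi$ is admissible, with any delay. This is the exact limit for the class, since for $\varphi=-x_1$ the solution $x_1=\sin t$ vanishes at all multiples of $\pi$.

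## 4. Systems with a Globally Asymptotically Stable Set

For systems whose solutions enter a compact set, Theorem 4.3 of [1] requires a small delay and a sampling condition $G\gamma B<1$. Long delays for such systems were later handled, in a stabilization problem, by an approximate predictor [11]. Theorem 2.2 removes the delay restriction and more than doubles the sampling bound.

**Theorem 4.1:** *Suppose that $U$ is compact and that (A1) holds. Suppose also that there exist a compact set $\mathcal S$ and a continuous function $T_0$ such that every solution satisfies $x(t)\in\mathcal S$ for $t\ge T_0(x_0)$. Let $G>0$ be a Lipschitz constant of $L_fh(\cdot,u)$ on the convex hull of $\mathcal S$, valid for all $u\in U$.*

*Then the rate $\sigma$ is achievable for every $r\ge0$ whenever $G\gamma B\le2$. More generally, Corollary 2.4(a) holds with $C=G\gamma$ and $q=0$.*

**Proof:** Let $\Pi$ be the projection onto the convex hull of $\mathcal S$, and put $\hat g=L_fh(\Pi\Psi(z),u)$. For $t\ge T_0(x_0)$ we have $|\hat g-g|\le G|\Psi(z)-x|$. By (2.3), (A2) holds with $q=0$, $C=G\gamma$ and $N=GM$. It remains to note that $\theta_\infty>2/C$. $\lhd$

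Under the additional hypothesis (H7) of [1], that paper verifies (H3) with $C=G\gamma$ for its own constant $G$. The same conclusions then hold with that constant.

## 5. Concluding remarks

We have determined:

1) the exact sampling condition and the supremal convergence rate under the gain hypothesis of [1], for every delay and without a state predictor (Theorems 2.2 and 2.3, Corollary 2.4), and

2) the corresponding limits under an $L^2$ gain hypothesis (Theorems 3.1 and 3.2).

In both cases the delay enters the error bound only through a constant factor. Sampling reduces the rate only through the time for which the latest sample is older than an explicit threshold.

The optimality statements concern the class of systems with given constants, and a particular system may tolerate slower sampling. We do not claim that the supremal rate is always attained. Our revision step uses a bound on the norm of $\hat g-g$, so it does not cover the one-sided hypothesis of Theorem 2.1 in [8].

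## Appendix

**Proof of Lemma 2.6:** Put $T_1=\max(\rho,T(\rho))$ and $\nu=1+N(\rho)+2e^{\sigma T_1}\ell(T_1)$. For almost all $t\ge T_1$, the vector $g(x(t),u(t))$ lies in the ball of radius $\ell(t)$. Projecting $\hat g$ onto this ball does not increase its distance from $g$, so (2.15) follows from (2.4). For almost all $t<T_1$, both $|\bar g|$ and $|g|$ are at most $\ell(T_1)$, so $|D|\le\nu$. If $T\equiv0$ and $\bar g=\hat g$, then (2.15) is immediate from (2.4).

To prove (2.16), fix $R>\mu(t_0)$ and put $\psi(t)=Re^{\alpha(t-t_0)}-\nu/\alpha$. This function is increasing, and it satisfies
$$\dot\psi=a\psi+\nu+C\psi,\qquad \psi(t_0)>\sup_{[0,t_0]}|E|.$$
Suppose that $|E(t)|=\psi(t)$ for a first time $t\in(t_0,t_1]$. By (2.15), $|D|\le\nu+C\psi$ almost everywhere on $[t_0,t]$. Hence
$$|E(t)|\le e^{a(t-t_0)}|E(t_0)|+\int_{t_0}^te^{a(t-s)}\big(\nu+C\psi(s)\big)ds<\psi(t),$$
a contradiction. So $\mu(t_1)\le Re^{\alpha(t_1-t_0)}$, and we let $R\downarrow\mu(t_0)$. $\lhd$

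**Proof of Theorem 2.3:** *The hypotheses.* Take $\Psi(z)=z$, $\hat g=Cu_1z_2$ and
$$\dot z_1=qy+Cu_1z_2+(\sigma+1)(y-z_1),\qquad \dot z_2=-\sigma z_2+u_2(y-z_2).$$
With $y=x_1+v$, the weighted error $Z=e^{\sigma t}(z-x)$ satisfies
$$\dot Z_1=-Z_1+(a+1)e^{\sigma t}v+Cu_1Z_2,\qquad \dot Z_2=u_2(e^{\sigma t}v-Z_2).$$
Let $\bar v(t)=\sup_{s\le t}e^{\sigma s}|v(s)|$. Since $u_2\ge0$ and $|u_1|\le1$, we get
$$|Z_2|\le|Z_2(0)|+\bar v,\qquad |Z_1|\le|Z_1(0)|+C|Z_2(0)|+(|a+1|+C)\bar v .$$
This proves (A1). It also proves (A2), because $\hat g-g=Cu_1(z_2-x_2)$.

Now let $q=0$. Then $\hat g=L_fh(\Psi(z),u)$, which gives (H3). The completeness conditions in (H1) hold because the equations are linear for each bounded input. The norm $\max(|x_1|,|x_2|)$ grows at rate at most $C$ under every input. So the linear flow map of (2.11) over $[t-r,t]$ has norm at most $\sqrt2e^{Cr}$. Applied to an estimate of $x(t-r)$, this map is a static predictor satisfying (H2).

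*The solution.* The variable $X=e^{\sigma t}x$ satisfies
$$\dot X_1=aX_1+Cu_1X_2,\qquad \dot X_2=u_2(X_1-X_2).$$
A finite $\theta>\theta_\infty$ exists only when $|a|<C$. For $p>1$ close to $1$, put $\beta_p=a+C/p$ and define $t_1,t_3$ by
$$C\int_0^{t_1}e^{as}ds=p,\qquad C\int_0^{t_3}e^{-as}ds=p.$$
As $p\downarrow1$, we have $\beta_p\to\alpha$ and $\theta_p:=t_1+t_3\to\theta_\infty$. Fix $p$ with $\beta_p\ge\beta$ and $\theta_p\le\theta$.

Start from $X(0)=(0,1)$, and suppose that $X(\tau_i)=(0,\xi)$ with $\xi>0$. If $\Delta_i\le\theta_p$, use $u=0$, which keeps $X$ constant. Otherwise use three phases.

1. Apply $u=(1,0)$ for the time $t_1$. This moves $X$ to $\xi(p,1)$.
2. Apply $u=(1,\beta_p/(p-1))$ for the time $\Delta_i-\theta_p$. The vector $(p,1)$ is then an eigenvector with eigenvalue $\beta_p$, so $X$ is multiplied by $e^{\beta_p(\Delta_i-\theta_p)}$.
3. Apply $u=(-1,0)$ for the time $t_3$. The component $X_2$ is constant. After time $s$, we have $X_1=e^{as}\big(p-C\int_0^se^{-as'}ds'\big)X_2$, which vanishes at $s=t_3$.

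The input is bounded, and $X_1(\tau_i)=0$ for all $i$. Within a gap, the time spent in the second phase up to time $\tau_i+s$ is at least $(s-\theta_p)_+$. Hence $X_2(t)\ge\exp(\beta_p\Lambda_{\theta_p}(t))$, which implies (2.12). $\lhd$

To justify the last item of Remark 2.5, take $q=0$ and $x\equiv0$, and run the observer above without revision and without saturation, as in [1]. The pair $(w,z_2)$ then obeys (2.11), with $w$ reset to $0$ at each sample. Using only the first two phases multiplies $z_2$ by $\exp(-\sigma B+\beta_p(B-t_1))$ in each period. For $p$ near $1$, this exceeds $1$ when $CB>\alpha\theta_f$. Finally, $\theta_f<\theta_b$ because $a=\sigma>0$.

**Proof of Proposition 2.7:** Write $f(x)=|x|^2x^\perp$, and take $\Psi(z)=z$ and
$$\dot z=f(z)+\big(2+6|z|^2+2|y-z|^2\big)(y-z).$$
Let $e=z-x$ and $y=x+v$. Since $e'x^\perp=e'z^\perp$,
$$e'\big(f(z)-f(x)\big)=(|z|^2-|x|^2)\,e'z^\perp\le|e|^2|z|\,(2|z|+|e|).$$
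When $|e|\ge2|v|$, we have $|e|\le2|y-z|$ and $e'(y-z)\le-|e|^2/2$. The right side above is then at most $|e|^2(3|z|^2+|y-z|^2)$, and so $e'\dot e\le-|e|^2$. It follows that
$$e^t|e(t)|\le\max\Big\{|e(0)|,\ 2\sup_{s\le t}e^s|v(s)|\Big\}.$$
This proves (A1) with $\sigma=1$ and $\gamma=2$.

Now let $\tau_i=iB$. Let $x$ and $\bar x$ be the solutions starting at $(\varrho,0)$ and $(\bar\varrho,0)$, where $\bar\varrho>\varrho>0$ and $\bar\varrho^2=\varrho^2+2\pi/B$. Their angular velocities differ by $2\pi/B$. Their distance is therefore $\bar\varrho-\varrho\le\pi/(B\varrho)$ at every sampling time, and at least $2\varrho$ at the midpoint of every gap.

The exact samples of $x$ are also samples of $\bar x$ with errors at most $\pi/(B\varrho)$. Apply (2.1) to both solutions and let $t\to\infty$ along the midpoints. We obtain $2\varrho\le\Gamma\pi/(B\varrho)$, which fails for large $\varrho$. $\lhd$

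**Proof of Theorem 3.2:** Take
$$F=-Cuy-(\sigma+u^2/2)z,\qquad \Psi=(y,z),\qquad \hat g=Cy+uz,\qquad W=e^2,$$
where $e=z-x_2$. Then $\hat g-g=Cv+ue$ and $\dot W=-2\sigma W+C^2v^2-(Cv+ue)^2$. So (A3) holds with $\gamma^2=\max(1,1/C)$.

The variable $X=e^{\sigma t}x$ satisfies
$$\dot X_1=\alpha X_1+uX_2,\qquad \dot X_2=-CuX_1-\tfrac12u^2X_2 .$$
For $u=\sqrt{2\alpha}$, the matrix $A$ of this system has trace $0$ and determinant $\alpha(2C-\alpha)=C^2-a^2$. If $\theta_2<\infty$, it follows that $e^{A\theta_2}=-I$. The orbit from $(0,\xi)$ thus reaches $(0,-\xi)$ in time $\theta_2$, and it crosses the axis $X_2=0$ on the way.

Start from $X(0)=(0,1)$. On a gap with $\Delta_i\le\theta_2$, use $u=0$, which keeps $X$ constant. On a longer gap, follow the orbit just described, but at the crossing switch to $u=0$ for the time $\Delta_i-\theta_2$. During that time $X_2=0$ and $X_1$ grows at rate $\alpha$. Hence
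$$X(\tau_{i+1})=-e^{\alpha(\Delta_i-\theta_2)}X(\tau_i).$$
So $X_1(\tau_i)=0$ for all $i$. Within a gap, the time spent growing up to time $\tau_i+s$ is at least $(s-\theta_2)_+$. Therefore $|X(t)|\ge c_0\exp(\alpha\Lambda_{\theta_2}(t))$, where $c_0=\min_s|e^{As}(0,1)'|>0$. $\lhd$
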